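\documentclass[aps,pre,floats,twocolumn]{revtex4}

\usepackage{latexsym,amsmath,amssymb}

\newcommand{\avk}{\langle k\rangle}
\newcommand{\fluck}{\langle k^2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Generation of scale-free networks without degree correlations
  of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The usual null model for scale-free networks, a random simple graph
  with degrees cut off at $N^{1/2}$, retains finite correlations among
  its largest vertices. We propose an algorithm that removes them. It
  runs in expected linear time and returns a simple graph with exactly
  the prescribed degrees $k_i$. We prove that, up to the structural
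  cut-off $M^{1/2}$, where $M=\sum_i k_i$, every fixed subgraph appears
  with its uncorrelated probability, within a relative error
  $O(M^{-1/2})$. The cut-off can also be dropped, for any degree
  distribution with finite mean. Subgraph probabilities then still
  factorize, with the connection probability $k_ik_j/M$ capped at one.
  For scale-free networks both error terms are of the smallest possible
  order. The entropy per edge can be made asymptotically equal to that
  of the configuration model.
\end{abstract}

\maketitle

Many natural and technological systems are described as networks, whose
vertices are the elements of the system and whose edges are their
interactions \cite{albert,newman}. A recurrent feature of these networks
is a broad distribution of the degree $k$, the number of neighbors of a
vertex. It is often modeled by the scale-free form $P(k)\sim k^{-\gamma}$
with $2<\gamma<3$. The second moment $\fluck$ then grows with the number
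of vertices $N$, with well known consequences for percolation and
epidemic spreading \cite{cohen,pv}.

The degree distribution does not say which vertices are joined to which.
Correlations between two vertices are commonly measured by
$\bar k_{nn}(k)$, the mean degree of the neighbors of a vertex of degree
$k$ \cite{pvv}. Correlations among three are measured by $\bar c(k)$, the
fraction of pairs of such neighbors that are adjacent \cite{vpv}. In the
absence of correlations both functions are constant \cite{newman,ucm},
\begin{equation}
  \bar k_{nn}=\kappa\equiv\frac{\fluck}{\avk},\qquad
  \bar c=\frac{(\kappa-1)^2}{M},
  \label{eq:flat}
\end{equation}
where $M=\avk N$ is the sum of the degrees.

These are the first two of a hierarchy of conditions. In the
configuration model (CM) \cite{bollobas,molloy}, vertex $i$ receives
$k_i$ half-edges, or stubs, and the $M$ stubs are paired uniformly at
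random. Any $h$ given disjoint pairs of stubs occur with probability
close to $M^{-h}$. Let $H$ be a simple graph (one without self-connections
or multiple edges) on the same labeled vertices, with $h$ edges and
degrees $h_i$. Its stubs can be selected in $\prod_i(k_i)_{h_i}$ ways,
where $(k)_r=k(k-1)\cdots(k-r+1)$. The uncorrelated weight of $H$ is thus
$M^{-h}\prod_i(k_i)_{h_i}$. Since two vertices of a simple graph share
at most one edge, we define
\begin{equation}
  \begin{split}
  W(H)&=\prod_{\{i,j\}\in H}p_{ij}\;\prod_i\frac{(k_i)_{h_i}}{k_i^{h_i}},\\
  p_{ij}&=\min\{1,k_ik_j/M\}.
  \end{split}
  \label{eq:W}
\end{equation}
This equals the uncorrelated weight whenever the largest degree $\Delta$
is at most $M^{1/2}$, the structural cut-off \cite{cutoffs}. In that
range we call a random simple graph $G$ \textit{uncorrelated at all
  orders} if $\Pr(H\subset G)=W(H)[1+o(1)]$, uniformly over all $H$ with
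any fixed number of edges.

Analytical solutions of dynamical processes usually assume this kind of
factorization, and testing them requires networks that have it. The CM
produces multiple edges, and forbidding them induces correlations
\cite{maslov,park}. Catanzaro, Bogu\~n\'a, and Pastor-Satorras \cite{ucm}
proposed the remedy that has become standard, the uncorrelated
configuration model (UCM). It restricts the degrees to $k_i\le N^{1/2}$
and connects the vertices at random into a simple graph. Their
simulations gave nearly flat $\bar k_{nn}(k)$ and $\bar c(k)$.

Later work shows that this remedy is only partial. Gao and Ohapkin
\cite{gao}, extending Ref.~\cite{ghss}, proved that if the $\Delta$
largest degrees add up to $o(M)$, then a uniformly random simple graph
with the given degrees has
\begin{equation}
  \Pr(i\sim j)=[1+o(1)]\frac{x}{1+x},\qquad x=\frac{k_ik_j}{M}.
  \label{eq:uniform}
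\end{equation}
They also obtained the factorized form for subgraphs whose vertices have
degrees $o(M^{1/2})$. If the wiring step of the UCM is uniform, two
vertices at its cut-off are therefore adjacent with probability
$1/(\avk+1)$ instead of $1/\avk$, however large $N$ is. For $\gamma<3$,
degrees of this order contribute a finite fraction of $\fluck$, so the
defect carries over to $\bar k_{nn}(k)$. At the cut-off $M^{1/2}$ the
deficit reaches a factor of two, and a decay of $\bar k_{nn}(k)$ and
$\bar c(k)$ is visible in simulations \cite{vieira}.

Better uniform samplers \cite{arman,kryven,openai} cannot help, because
Eq.~(\ref{eq:uniform}) is a property of their target. Erasing multiple
edges changes the degrees and replaces $x$ by $1-e^{-x}$
\cite{stegehuis}. The Chung-Lu model \cite{chung} has independent edges
with probabilities $p_{ij}$, but it controls the degrees only on average
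and does not reproduce $P(k)$ at small $k$. Generators with prescribed
two-vertex correlations \cite{weber,bassler} and dependent rounding on
bipartite graphs \cite{gandhi} control the statistics of single edges,
but come with no guarantee of the form (\ref{eq:W}).

In this paper we give a linear-time generator of simple graphs with exact
degrees that is uncorrelated at all orders up to the structural cut-off
(Theorem~1). We extend it to networks with no cut-off, where it realizes
Eq.~(\ref{eq:W}) (Theorem~2), and show that the errors are optimal for
scale-free networks. Finally, we prove that the loss of entropy with
respect to the CM is subextensive (Theorem~3). To our knowledge, no
earlier generator with exact degrees has been shown to satisfy
Eq.~(\ref{eq:W}) when $k_ik_j$ is comparable to $M$.

We work with a given sequence of positive degrees with even sum, and
write
\begin{equation}
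  s=M^{1/2},\qquad T(x)=\frac1M\sum_{i:\,k_i>x}k_i .
\end{equation}
By a \textit{scale-free sequence} we mean one with all $k_i\ge2$ and
$T(x)\asymp x^{2-\gamma}$ for $1\le x\le\Delta/2$, where $2<\gamma<3$,
$\Delta\to\infty$, and $\asymp$ denotes equality up to constant factors.
Such a sequence has $M\asymp N$ and
$\kappa=\int_0^\Delta T(x)\,dx\asymp\Delta^{3-\gamma}$. In running
times, an arithmetic operation or the draw of a uniform or geometric
variable counts as one step.

The origin of Eq.~(\ref{eq:uniform}) is that the number of edges between
two vertices fluctuates in the CM, so that discarding the values above
one lowers its mean. Our idea is to suppress these fluctuations from the
start. Suppose that the vertices could be packed into $q+1$ cells holding
exactly $q$ stubs each, and let every cell send one stub, at random, to
each of the other cells. Two cells then share exactly one edge, so the
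graph is simple. Yet two vertices in different cells are adjacent with
probability exactly $k_ik_j/q^2$, and $q^2\simeq M$. In graph theory the
result is called a detachment of a complete graph, and the cells form a
harmonious coloring. These objects have been studied as existence
problems for a given graph \cite{edwards97,edwards05}. Here we use them
as a sampling device.

An exact packing need not exist, and a fixed one would keep some pairs
from ever being adjacent. We therefore pack at random and remove a few
edges from the complete graph. Assume $\Delta\le s$ and choose an integer
$K\ge1$ with $T(K)\le1/4$. For scale-free sequences $K$ can be a
constant. A vertex is \textit{light} if $k_i\le K$ and \textit{heavy}
otherwise. There are $N_K$ light vertices, with $M_K\ge3M/4$ stubs in
total. We take $n=\lceil s\rceil+2K+1$ empty cells, and call the number
of stubs in a cell its \textit{load}. The \textit{stratified stub
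  matching} (SSM) algorithm is as follows:
\begin{enumerate}
\item Take the heavy vertices in order of nonincreasing degree. Put each
  in a cell chosen uniformly among those whose load would remain at most
  $s$. Let $\ell_a$ be the resulting load of cell $a$.
\item Cut $[0,M_K)$ into consecutive half-open windows of lengths
  $\lambda(s-\ell_a)$, one per cell, with $\lambda$ fixed by
  normalization. Cover the same interval with the light vertices in
  uniformly random order, giving vertex $i$ a segment of length $k_i$.
  Put each light vertex in the cell whose window contains the left end
  of its segment. Let $L_a$ be the final loads and $\sigma_i$ the cell of
  vertex $i$.
\item Build a simple graph $F$ on the cells with degrees $d_a=n-1-L_a$,
  as follows. Order the cells uniformly at random and cut the list into
  blocks of between $110K$ and $220K$ cells. Whenever the sum of the
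  $d_a$ up to the end of a block is odd, join its last cell to the first
  cell of the next block. Realize the remaining degrees inside each block
  with the Havel-Hakimi algorithm \cite{hakimi}. The complement $\Gamma$
  of $F$ is the \textit{host}.
\item In each cell independently, choose a uniformly random bijection
  between its $L_a$ stubs and its $L_a$ host edges. Connect the two stubs
  assigned to each host edge.
\end{enumerate}

\lead{Theorem 1.} \textit{There is an absolute constant $\delta_0>0$ with
  the following property. If $\Delta\le s$, $T(K)\le1/4$, and
  $K\le\delta_0s$, the SSM always returns a simple graph $G$ with degrees
  $k_i$, in expected time $O(M)$. For every simple graph $H$ with $h$
  edges and $Kh^2\le\delta_0s$,}
\begin{equation}
  \Pr(H\subset G)=W(H)\left[1+O(Kh^2/s)\right],
  \label{eq:thm1}
\end{equation}
\textit{with an absolute implied constant. More precisely, each choice of
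  stubs for $H$ occurs with probability $M^{-h}[1+O(Kh^2/s)]$.}

\pf We first check that all the steps can be carried out. In step 1, a
cell that cannot accept a vertex of degree $k\le s$ has load above $s-k$.
It is therefore nonempty and, by the ordering, has load at least $k$. Its
load thus exceeds $s/2$. The heavy vertices have at most $M/4$ stubs, so
there are at most $s/2$ such cells. At least $n/2$ cells are always
available.

In step 2, $\sum_a(s-\ell_a)=(n-s)s+M_K$ and $n-s<4K$, which gives
$0\le1-\lambda<16K/(3s)$. Hence $\ell_a+\lambda(s-\ell_a)$ lies in
$(s-6K,s]$. The light load of a cell differs from the length of its
window by less than $K$, so that
\begin{equation}
  s-7K<L_a<s+K,\qquad K<d_a<10K .
  \label{eq:loads}
\end{equation}

In step 3, $\sum_ad_a=n(n-1)-M$ is even. After the edges between blocks
are placed, the remaining degrees $d'_a$ in each block have even sum and
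lie in $[K,10K]$. By the Erd\H{o}s-Gallai theorem \cite{erdos}, they can
be realized provided that, in nonincreasing order,
\[
  \sum_{a\le r}d'_a\le r(r-1)+\sum_{a>r}\min\{r,d'_a\}
\]
for all $r$. The left side is at most $10Kr$. For $r>10K$ this is at most
$r(r-1)$. For $r\le10K$ the last sum has at least $100K$ terms, each at
least $r/10$. So $F$ exists, and $\Gamma$ has degrees $L_a$.

Step 4 uses every stub once. Each edge joins two different cells and no
two edges join the same pair of cells, so $G$ is simple. Step 1 can be
done by a counting sort followed by rejection sampling, with at most two
trials per vertex on average. Step 3 costs $O(K^2)$ per block, plus
$O(n^2)$ to list the host. The expected total time is $O(M)$.

Next we show that, for any two vertices $i\ne j$,
\begin{equation}
  \Pr\left(\sigma_i=\sigma_j\ \text{or}\ \{\sigma_i,\sigma_j\}\in F\right)
  =O(K/s).
  \label{eq:spread}
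\end{equation}
If both are heavy, the later one joins the earlier one with probability
at most $2/n$. If only $j$ is light, condition on step 1 and on the
relative order of the other light vertices. The left end of $j$ is then
uniform on $N_K$ distinct integers, of which at most $s+1$ lie in the
window of $\sigma_i$. If both are light, they can share a cell only if
they are fewer than $s$ places apart in the random order, which has
probability at most $2s/(N_K-1)$. As $N_K\ge3M/(4K)$, all three bounds
are $O(K/s)$. Finally, two cells adjacent in $F$ are at most $220K$ places
apart in the independent order of step 3. Given the packing, this has
probability at most $440K/(n-1)$.

Now fix a choice of $2h$ stubs for $H$, and let $g_a$ of them lie in cell
$a$. Condition on $\sigma$ and $\Gamma$. If $\sigma$ maps the edges of
$H$ to $h$ distinct host edges, the chosen pairs occur with probability
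exactly
\begin{equation}
  \prod_a\frac1{(L_a)_{g_a}}=M^{-h}\left[1+O\!\left(\frac{h(K+h)}{s}\right)\right],
\end{equation}
because each of the $2h$ factors in the denominator lies between
$s-7K-2h$ and $s+K$. Otherwise they occur with probability zero. This
second case requires two of the at most $2h$ vertices of $H$ to satisfy
the event in Eq.~(\ref{eq:spread}), so it has probability $O(Kh^2/s)$.
This proves the last claim of the theorem. Different choices of stubs
give disjoint events, since $G$ is simple, and summing over them yields
Eq.~(\ref{eq:thm1}). \done

Let us check the usual correlation functions, for a scale-free sequence
with $\Delta\le s$, $\Delta\asymp s$, and constant $K$. This includes the
degree sequences of the UCM. Write $k_{nn,i}$ and $c_i$ for the mean
neighbor degree and the clustering coefficient of vertex $i$. Applying
Eq.~(\ref{eq:thm1}) to edges and triangles, we obtain
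\begin{align}
  \E\,k_{nn,i}&=\frac{1+O(1/s)}{M}\sum_{j\ne i}k_j^2,\\
  \E\,c_i&=\frac{1+O(1/s)}{M^3}
  \sum_{\substack{j,l\ne i\\ j\ne l}}(k_j)_2(k_l)_2 .
\end{align}
Restoring the excluded terms changes these sums by a relative amount
$O(\Delta^2/\kappa M)=O(1/\kappa)$. Equation~(\ref{eq:flat}) therefore
holds on average for \textit{every} vertex, the largest included, with
relative error $O(N^{-(3-\gamma)/2})$. In the same way, the weight of a
path of any fixed length is a product of one factor per vertex, so
degrees at larger separations are also uncorrelated.

The flatness can be seen in a single sample. For a set $U$ of vertices,
let $X=\sum_{i\in U}k_ik_{nn,i}$ and $Y=\sum_{i\in U}(k_i)_2c_i$. These
are weighted counts of edges and of triangles, with weights at most
$2\Delta$ and $6$. If $H$ and $H'$ have no common edge, then
$W(H\cup H')\le W(H)W(H')$, so such pairs contribute at most $O(1/s)$ to
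the relative variances. Coinciding edges add at most $2\Delta\,\E X$ to
$\E X^2$. Completing a second triangle on an edge $\{i,j\}$ multiplies
$W$ by a total factor of at most $\sum_lk_ik_jk_l^2/M^2\le\kappa$, so
overlapping triangles add $O(\kappa\,\E Y)$ to $\E Y^2$. Hence
\begin{align}
  \frac{\mathrm{Var}\,X}{(\E X)^2}
  &=O\!\left(\frac1s+\frac{\Delta}{\kappa\sum_Uk_i}\right),\\
  \frac{\mathrm{Var}\,Y}{(\E Y)^2}
  &=O\!\left(\frac1s+\frac{M}{\kappa\sum_U(k_i)_2}\right).
\end{align}
Both tend to zero when $U$ is a single vertex of degree of order $s$.
They also do so for any logarithmic class $k<k_i\le Ck$ with
$1\le k\le\Delta/2$ and $C$ a large constant.

The range of Theorem~1 cannot be enlarged by a constant factor, since a
pair with $k_ik_j>M$ would need a connection probability above one. But
degrees drawn freely from $P(k)$ reach the natural cut-off
$\Delta\sim N^{1/(\gamma-1)}\gg s$, and it is desirable not to truncate
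them. The best one can ask is then Eq.~(\ref{eq:W}), which gives each
pair the admissible probability closest to $k_ik_j/M$. It is attained by
wiring the largest vertices first.

Assume $\Delta>s$, choose $K$ with $T(K)\le1/8$, and set
\begin{equation}
  \eps=T(M/2\Delta).
\end{equation}
A vertex is a \textit{hub} if $k_i>s/2$. Since $M/2\Delta<s/2$, the total
degree $M_*$ of the hubs satisfies
\begin{equation}
  1/s<\Delta/M\le M_*/M\le\eps .
  \label{eq:eps}
\end{equation}
We assume that $K\eps$ is small, so that all hubs are heavy. The extended
SSM is as follows:
\begin{enumerate}
\item[A.] For each pair $\{i,j\}$ of heavy vertices containing a hub,
  independently propose an edge with probability $p_{ij}$. If one end is
  not a hub, the proposal names a uniformly random stub of that end.
  Discard all proposals that name the same stub as another one. If some
  hub was involved in more proposals than its degree, discard every
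  proposal. The surviving proposals become edges.
\item[B.] Complete the hubs one at a time. Draw each missing edge by
  choosing uniformly among the free stubs of the light vertices not yet
  adjacent to that hub. At the end, assign the stubs of each hub to its
  edges uniformly at random.
\item[C.] Connect the remaining stubs by steps 1--4, applied to the
  residual degrees with the same $K$.
\end{enumerate}

\lead{Theorem 2.} \textit{If $\Delta>s$, $T(K)\le1/8$, and $K\eps$ is
  below an absolute constant, the extended SSM always returns a simple
  graph $G$ with degrees $k_i$, in expected time $O(M)$. For every simple
  graph $H$ with $h$ edges, if $K\eps$ is below a constant depending only
  on $h$, then}
\begin{equation}
  \Pr(H\subset G)=W(H)\left[1+O(K\eps)\right],
  \label{eq:thm2}
\end{equation}
\textit{where the implied constant depends only on $h$.}

\pf At any draw of step B, at most $M_*$ light stubs are used and at most
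$K\Delta$ belong to neighbors of the current hub. By Eq.~(\ref{eq:eps}),
the number of eligible stubs lies between $M_K$ and
\begin{equation}
  M_K-2K\eps M\ge M/2 .
  \label{eq:eligible}
\end{equation}
Step C starts with an even number $M'\ge(1-2\eps)M\ge M/2$ of stubs. The
residual degrees are at most $s/2\le\sqrt{M'}$, and those above $K$ add
up to at most $M/8\le M'/4$. Theorem~1 thus applies. The three steps
connect disjoint sets of pairs, so $G$ is simple.

There are at most $2\eps s$ hubs, so pairs of hubs can be examined one by
one. For the other pairs in step A we use geometric skipping
\cite{miller}. For each hub and each class of degrees $[2^t,2^{t+1})$,
jump through the class with the largest $p_{ij}$ in it, and accept each
candidate with the appropriate ratio, which is at least $1/2$. The
expected cost is $O(k_i+\ln M)=O(k_i)$ per hub. Step B is done by
rejection, with at most two trials per edge on average.

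To prove Eq.~(\ref{eq:thm2}), mark a distinct stub for every end of an
edge of $H$ that is not a hub. Call an edge of $H$ of type A, B, or C
according to the step that can create it. We claim that $H$ appears on
the marked stubs with probability
\begin{equation}
  [1+O(K\eps)]\prod_{\{i,j\}\in H}p_{ij}
  \prod_{j\ \text{not a hub}}k_j^{-h_j}.
  \label{eq:marked}
\end{equation}
The theorem follows by summing over the markings, because
$(k_i)_{h_i}/k_i^{h_i}=1-O(\eps)$ for hubs.

The proposals required by the edges of type A, with their marked stubs,
are all made with a probability exactly equal to the part of the product
(\ref{eq:marked}) that belongs to these edges. We condition on this
event, which leaves the other pairs independent. Let $V_i$ be the number
of proposals involving hub $i$. Let $\mathcal G$ be the event that
$V_i\le k_i$ for all hubs and that no other proposal names a marked stub.

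A given stub is named by the other proposals with probability at most
$M_*/M\le\eps$. Moreover, $\E V_i\le k_i/8+h\le k_i/2$ and
$\mathrm{Var}\,V_i\le k_i/8$, so Chebyshev's inequality gives
$\Pr(V_i>k_i)\le1/s$. Summing over marked stubs and hubs, we find
$\Pr(\mathcal G^c)=O(\eps)$. On $\mathcal G$, the edges of type A are
created and the other marked stubs remain free.

Let $r_i$ be the number of edges that hub $i$ still needs after step A,
and let $\rho=M_K/M\ge7/8$. We have $p_{ij}=k_ik_j/M$ unless
$k_j>M/\Delta$. Such vertices, together with $i$ itself, carry at most
$\eps M$ stubs, so $\E V_i=k_i[1-\rho+O(\eps)]$. Let $Z_i$ count the
proposals of $i$ that share their stub with another proposal. At most
$2h$ of these are required proposals or collide with one. Independence
then gives $\E Z_i\le2h+\eps k_i$. On $\mathcal G$ we have
$r_i=k_i-V_i+Z_i$, that is,
\[
  y_i\equiv r_i/k_i-\rho=\alpha_i+\xi_i ,
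\]
where $\xi_i=(\E V_i-V_i)/k_i$ and
$\alpha_i=1-\rho+(Z_i-\E V_i)/k_i$. These satisfy
\[
  \E\xi_i=0,\qquad \E\xi_i^2\le\eps,\qquad \E|\alpha_i|=O(\eps).
\]
By the Cauchy-Schwarz inequality,
$\E[\xi_i1_{\mathcal G}]=-\E[\xi_i1_{\mathcal G^c}]=O(\eps)$. Since
$|y_i|\le1$, we also have $y_i^2\le2|\alpha_i|+\xi_i^2$ on $\mathcal G$.
Thus $\E[y_i1_{\mathcal G}]$ and $\E[y_i^21_{\mathcal G}]$ are both
$O(\eps)$. If $b_i$ is the number of edges of type B at hub $i$, a Taylor
expansion with second-order remainder gives
\begin{equation}
  \E\Big[1_{\mathcal G}\prod_i(r_i/k_i)^{b_i}\Big]
  =\prod_i\rho^{b_i}+O(\eps).
  \label{eq:taylor}
\end{equation}

Now condition on the outcome of step A. The edges of type B can be
allocated to the draws of their hubs in $\prod_i(r_i)_{b_i}$ mutually
exclusive ways. Fix one of them. By Eq.~(\ref{eq:eligible}), each
allocated draw hits its marked stub with probability at most
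$[1+O(K\eps)]/M_K$. For a lower bound, require all the other draws to
avoid the at most $2hK$ stubs of the light vertices of $H$. This costs a
factor no smaller than $(1-4hK/M)^{M_*}=1-O(K\eps)$. Each marked stub is
then eligible at its turn, and is hit with probability at least $1/M_K$.
So step B creates the edges of type B, and leaves the other marked light
stubs free, with probability
\begin{equation}
  \prod_i\Big(\frac{k_i}{M_K}\Big)^{b_i}
  \Big[\prod_i(r_i/k_i)^{b_i}+O(K\eps)\Big].
  \label{eq:stepB}
\end{equation}

The bracket is bounded, so outcomes outside $\mathcal G$ contribute
$O(\eps)$ to its mean. By Eq.~(\ref{eq:taylor}) and $\rho\ge7/8$, each
edge of type B then contributes a factor $\rho k_i/M_K=k_i/M$, with an
overall relative error $O(K\eps)$. This factor equals $p_{ij}/k_j$,
because $k_ik_j\le K\Delta<M$. Lastly, given steps A and B, Theorem~1
gives a factor $1/M'$ for each edge of type C, with relative error
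$O(K/s)$. Up to $1+O(\eps)$, this is $1/M=p_{ij}/(k_ik_j)$. Collecting
the factors proves Eq.~(\ref{eq:marked}). \done

Theorems~1 and~2 together cover every family of degree sequences with
\begin{equation}
  \lim_{x\to\infty}\limsup_{N\to\infty}T(x)=0 ,
  \label{eq:ui}
\end{equation}
since then $K$ can be constant, $\Delta=o(M)$, and $\eps\to0$. By the law
of large numbers, condition (\ref{eq:ui}) holds almost surely for degrees
drawn from any $P(k)$ with finite mean. For scale-free sequences
$\eps\asymp(\Delta/N)^{\gamma-2}$, which is
$N^{-(\gamma-2)^2/(\gamma-1)}$ at the natural cut-off.

No generator can improve these rates. Consider any random simple graph
with the given degrees, and let vertex $1$ have degree $\Delta$. Its
connection probabilities add up to $\Delta$. On the other hand,
$\sum_{j\ne1}p_{1j}\le\Delta(1-\Delta/M)$. Also,
$p_{1j}\le\Delta k_j/2M$ when $k_j>2M/\Delta$, so the same sum is at most
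$\Delta[1-T(2M/\Delta)/2]$. Some vertex $j$ must therefore have
\begin{equation}
  \frac{\Pr(1\sim j)}{p_{1j}}-1\ge
  \max\left\{\frac{\Delta}{M},\ \frac12\,T\!\left(\frac{2M}{\Delta}\right)\right\}.
  \label{eq:lower}
\end{equation}
The first term matches the error of Theorem~1 when $\Delta\asymp s$. The
second matches that of Theorem~2 for scale-free sequences with
$2s\le\Delta=o(M)$.

We have also examined whether the cells leave a trace in global
observables, which finite subgraphs do not control. Let $\mu$ be the
pairing of stubs produced by the algorithm, and let $S$ denote Shannon
entropy. The CM is uniform on $(M-1)!!$ pairings, so the relative entropy
of the SSM with respect to the CM is $D=\ln(M-1)!!-S(\mu)$.

\lead{Theorem 3.} \textit{Assume Eq.~(\ref{eq:ui}). Let $K\to\infty$,
  arbitrarily slowly, with $K=O(\ln M)$ and, when $\Delta>s$,
  $K\eps\to0$. Then $D=o(M)$.}

\pf By Stirling's formula, we must show that
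\begin{equation}
  S(\mu)\ge\tfrac12M\ln M-\tfrac12M-o(M).
  \label{eq:goal}
\end{equation}
Suppose first that $\Delta\le s$. Let $\sigma'$ and $\sigma''$ be the
cells of the heavy and of the light vertices. By the chain rule,
\begin{equation}
  S(\mu)\ge S(\mu|\sigma')
  =S(\mu|\sigma)+S(\sigma''|\sigma')-S(\sigma''|\mu,\sigma').
  \label{eq:chain}
\end{equation}
We estimate the three terms in turn. Given $\sigma$ and $\Gamma$,
different bijections in step 4 give different pairings. By
Eq.~(\ref{eq:loads}),
\begin{equation}
  S(\mu|\sigma)\ge\E\sum_a\ln L_a!\ge\tfrac12M\ln M-M-o(M).
  \label{eq:S1}
\end{equation}

For the second term, let cell $a$ contain $\nu_a$ light vertices. At most
$\prod_a\nu_a!$ orders in step 2 give the same packing, so
\[
  S(\sigma''|\sigma')\ge N_K\,\E\ln\frac{N_K}{\max_a\nu_a}-O(n\ln M).
\]
Fix $0<\delta<1$ and let $z=\lceil(1+\delta)sN_K/M_K\rceil$. By
Hoeffding's inequality for sampling without replacement \cite{hoeffding},
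the vertices in $z$ given consecutive places have total degree below
$s+K$ with probability at most $\exp[-2(\delta s-K)^2/(zK^2)]$. All loads
are below $s+K$ and $z=O(s)$. A union bound thus gives $\max_a\nu_a<z$,
except with probability $o(1/\ln M)$. Since $T(K)\to0$, we have
$N_K/z=[1+o(1)]n/(1+\delta)$. As $\delta$ is arbitrary,
\begin{equation}
  S(\sigma''|\sigma')\ge N_K\ln n-o(M).
  \label{eq:S2}
\end{equation}

For the third term we use the random-order entropy method of
Refs.~\cite{radha,linial}. Give the vertices independent times, uniform
in $[0,1]$, and reveal the cells of the light ones in order of time. Call
a cell $b$ \textit{allowed} for $i$ if there is no earlier neighbor $u$
of $i$ for which $\{b,\sigma_u\}$ is already occupied by an edge with
both ends earlier than $i$. The allowed cells are determined by what has
been revealed, and they include $\sigma_i$. If there are $R_i$ of them,
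the chain rule gives
$S(\sigma''|\mu,\sigma')\le\sum_{i\ \mathrm{light}}\E\ln R_i$.

Fix a constant $\omega$ and a vertex with $k_i\le\omega$. Call $b$
\textit{regular} if $\{b,\sigma_u\}$ is a host edge for every neighbor
$u$ of $i$, and if the $k_i$ edges of $G$ that occupy these host edges
are disjoint from each other, from $i$, and from its neighbors. Let
$\phi_i$ be the expected fraction of cells that are not regular. If $i$
has time $t$ and $j$ earlier neighbors, a regular cell is allowed with
probability $(1-t^2)^j$. Jensen's inequality gives
\begin{equation}
  \E\ln R_i\le\ln n+\E\ln\left[(1-t^2)^j+\phi_i\right],
  \label{eq:jensen}
\end{equation}
where $t$ is uniform and $j$ is binomial with parameters $k_i$ and $t$.

To bound $\phi_i$, condition on $\sigma$, $\Gamma$, and the bijection in
cell $\sigma_i$. This fixes the distinct cells $a_1,\dots,a_{k_i}$ of the
neighbors of $i$. Only $O(\omega K)$ cells equal $\sigma_i$, equal some
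$a_r$, or are adjacent in $F$ to some $a_r$. Any other cell $b$ can fail
to be regular in just two ways. Either some $a_r$ assigns its host edges
toward $b$ and $\sigma_i$ to the same vertex, or $b$ does so with its
host edges toward two of the $a_r$.

A cell $a$ assigns two given host edges to the same vertex with
probability $q_a=\sum_{v:\sigma_v=a}(k_v)_2/(L_a)_2$, and
$\sum_aq_a=O(\kappa)$. The expected number of failures is at most
$n\sum_rq_{a_r}+\omega^2\sum_bq_b$. We now average over the bijection in
$\sigma_i$, under which each $a_r$ is uniform on at least $n/2$ cells.
This gives
\[
  \phi_i=O\left(\omega^2(K+\kappa)/s\right).
\]
It tends to zero uniformly in $i$, by Eq.~(\ref{eq:ui}) and because
$\kappa\le x+sT(x)$ for every $x$.

By monotone convergence, the last term in Eq.~(\ref{eq:jensen}) tends to
$k_i\int_0^1t\ln(1-t^2)\,dt=-k_i/2$. For the light vertices with
$k_i>\omega$ we simply use $R_i\le n$. Summing over $i$ and then letting
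$\omega\to\infty$, we obtain
\begin{equation}
  S(\sigma''|\mu,\sigma')\le N_K\ln n-\tfrac12M+o(M).
  \label{eq:S3}
\end{equation}
Equations (\ref{eq:chain})--(\ref{eq:S2}) and (\ref{eq:S3}) prove
Eq.~(\ref{eq:goal}).

Suppose now that $\Delta>s$. Let $\mu_*$ be the partial pairing produced
by steps A and B. It has $m_*=(M-M')/2\le M_*=o(M)$ edges. Consider any
possible value of $\mu_*$. Each of its edges of type A is proposed with
probability at most $k_ik_j/M$ if both ends are hubs, and at most $k_i/M$
(including the choice of stub) if only $i$ is. By
Eq.~(\ref{eq:eligible}), step B gives hub $i$ a specified set of $r_i$
stubs with probability at most $r_i!(2/M)^{r_i}\le(2k_i/M)^{r_i}$. The
assignment of its own stubs has probability $1/k_i!$. The value therefore
has probability at most
\[
  (2/M)^{m_*}\prod_{\text{hubs}}\frac{k_i^{k_i}}{k_i!}
  \le M^{-m_*}e^{2M_*},
\]
and $S(\mu_*)\ge\E[m_*]\ln M-o(M)$. Every residual sequence has tail at
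most $2T(x)$, so the first part of the proof applies uniformly to step C.
It gives $S(\mu|\mu_*)\ge\tfrac12\E[M']\ln M-\tfrac12M-o(M)$. Adding the
two bounds proves Eq.~(\ref{eq:goal}). \done

For any event $\mathcal A$, the data processing inequality gives
$\Pr(\mathcal A)\le(D+\ln2)/\ln[1/\Pr_{\rm CM}(\mathcal A)]$. Events that
are exponentially rare in the CM thus have vanishing probability in the
SSM. In particular, let $f$ be an observable that changes by at most $C$
when two edges exchange ends. In the CM it deviates from its mean by more
than $u$ with probability at most $2\exp(-u^2/MC^2)$ \cite{wormald}.
Hence, with probability tending to one, $f/N$ in the SSM is within $o(1)$
of its CM mean. This applies, for instance, to the free energy of the
Ising model at any fixed positive temperature. The price is the slowly
growing factor $K$ in Eqs.~(\ref{eq:thm1}) and (\ref{eq:thm2}).

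In summary, the correlations that remain in the UCM come from the way the
stubs are paired, and a stratified pairing eliminates them at all orders,
in linear time and with the degrees kept exact. Above the structural
cut-off, the only correlations left at leading order are those of the
pairs with $k_ik_j>M$, which no simple graph can avoid. Our results are
asymptotic. We have not optimized the constants or run simulations, and
$K$ becomes large as $\gamma$ approaches $2$, so the performance at
moderate sizes remains to be tested. For large networks, the SSM provides
a benchmark on which the factorization assumed by analytical theories
provably holds.

\end{document}
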